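# Exact large-$N$ ground state of the supersymmetric infinite-$U$ Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $SU(N|1)$ generalization of the infinite-$U$ Hubbard model is studied in the L-shaped (supersymmetric) representations of the Hubbard operators. Upper and lower bounds are proved which fix the ground-state energy in the thermodynamic limit, in any dimension and at any doping, with an explicit error. The mixed phase, which was absent or unstable in earlier mean-field treatments, is shown to be the large-$N$ ground state above an explicit hole concentration. It is a non-saturated ferromagnet with two Fermi surfaces. The L-shaped Young diagrams are proved to be asymptotically optimal among all diagrams, and the resulting phase diagram is obtained.

## I. Introduction

How the Nagaoka ferromagnet [1] turns into a paramagnet with increasing hole concentration $\delta$ is an old question for the $U=\infty$ Hubbard model. Slave-fermion mean-field theory gives a ferromagnet at all $\delta$, while slave-boson theory [2] gives a paramagnet. Comparing the two [3,4] places a first-order transition near $\delta=1/3$. Numerical work points instead to an intermediate non-saturated ferromagnet [5].

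Supersymmetric representations [4,6–8] contain both schemes. They allow in principle for a mixed phase, in which both the Schwinger boson and the slave boson condense. However, a stable phase of this kind has not been obtained. Ng and Cheng [4] found that the mixed solutions are saddle points. Irkhin and Katanin [8] found no such solution of their simplest equations. They derived gauge-invariant corrections due to Grassmann bond fields, but left the corrected equations unsolved. Coleman and Pépin [9] included the hybridization of the two kinds of fermions and found a mixed solution unstable to phase separation.

These calculations have no small parameter. The later large-$N$ applications of L-shaped representations known to us concern atomic and few-impurity models [10,11].

In this paper we solve the lattice $SU(N|1)$ model of Ref. [8] at $T=0$ when the number $Q_0$ of boxes in the Young diagram is large. The local constraints are kept exactly, and no saddle point is assumed. The main result is the two-sided bound (9). From it we derive the mixed phase, its boundary, its magnetization and its Fermi surfaces, and then minimize the energy over all representations. The results are asymptotic and make no quantitative claim about $Q_0=1$.

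## II. L-shaped representations of the Hubbard algebra

In the notation of Ref. [8], with bosons $b_\sigma,a$ and fermions $c_\sigma,f$ ($\sigma=1,\dots,N$),

$$
\chi^{\sigma\sigma'}=c^\dagger_\sigma c_{\sigma'}+b^\dagger_\sigma b_{\sigma'},\qquad
\chi^{\sigma0}=c^\dagger_\sigma a+b^\dagger_\sigma f,\qquad
\chi^{00}=n_a+n_f. \tag{1}
$$

Repeated flavor indices are summed. The operator $\Theta=b^\dagger_\sigma c_\sigma-f^\dagger a$ commutes with the even generators and anticommutes with the odd ones. It obeys $\Theta^2=0$ and $\{\Theta,\Theta^\dagger\}=Q_0$.

Consider an L-shaped diagram (a hook) with a row of $m\ge1$ boxes and $\ell$ further boxes below its first box. It has $Q_0=m+\ell$ and asymmetry $Y=\ell-m+1$. The constraints on $Q_0$ and $Y$ select two copies of this representation [7]:

$$
n_b+n_f=m,\qquad n_c+n_a=\ell,\qquad \Theta\psi=0, \tag{2}
$$

$$
n_b+n_f=m-1,\qquad n_c+n_a=\ell+1,\qquad \Theta^\dagger\psi=0. \tag{3}
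$$

The copies are related unitarily by $\Theta/\sqrt{Q_0}$, so either may be used.

A general diagram, with $D\le\sqrt{Q_0}$ boxes on its diagonal, can be cut into $D$ rows of lengths $m_u$ and $D$ remaining columns of lengths $\ell_u\ge0$. By the Pieri rule, which holds for $SU(N|1)$ [12], the representation is contained in the tensor product of these rows and columns. It is therefore realized by summing (1) over $D$ orbitals, with $n_{bu}+n_{fu}=m_u$ and $n_{cu}+n_{au}=\ell_u$. We then write $m=\sum m_u$ and $\ell=\sum\ell_u$, and let $n_a,n_b,n_c,n_f$ denote totals on a site. A hook has $D=1$.

For the upper bound we need an explicit subspace of (3). Take the states

$$
|P\rangle=P(c_2^\dagger,\dots,c_N^\dagger,a^\dagger)\,c_1^\dagger(b_1^\dagger)^{m-1}|0\rangle ,
$$

where $P$ is a homogeneous polynomial of degree $\ell$. They are annihilated by $\Theta^\dagger$ and $\chi^{10}$, and have $\chi^{11}=m$. Since $\{\chi^{10},\chi^{01}\}=\chi^{11}+\chi^{00}$, the definition

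$$
\tilde f^\dagger|P\rangle=\chi^{01}(m+n_a)^{-1/2}|P\rangle
$$

gives an orthogonal, isometric copy of these states. We project the generators onto the sum of the two subspaces and use $\{\chi^{10},\chi^{\sigma0}\}=0$. With $c_\sigma$ and $a$ now acting on $P$, the result is

$$
\chi^{00}=n_a+n_{\tilde f},\qquad
\chi^{10}=\sqrt{m+n_a}\,\tilde f,\qquad
\chi^{\sigma0}=c^\dagger_\sigma a\Big(\frac{m+n_a}{m+n_a-1}\Big)^{n_{\tilde f}/2}\quad(\sigma\ge2). \tag{4}
$$

This subspace consists of one free fermion and an $(N-1)$-flavor slave-boson site with $n_c+n_a=\ell$. It is an exactly constrained analogue of the wave function proposed in Ref. [9].

For the lower bound we need an operator inequality. Let $p,p'$ run over any $v$ orbitals. Let $(E_{pp'},g_p)$ stand for either $(c^\dagger_{p\sigma}c_{p'\sigma},a_p)$ or $(b^\dagger_{p\sigma}b_{p'\sigma},f_p)$. Then, for any numbers $z_p$,

$$
\begin{aligned}
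\sum_{pp'}z_p\bar z_{p'}E_{pp'}g^\dagger_{p'}g_p&\ge-(v-1)\sum_p|z_p|^2g^\dagger_pg_p,\\
\sum_{pp'}E_{pp'}g^\dagger_{p'}g_p&\le\sum_pE_{pp}\sum_{p'}g^\dagger_{p'}g_{p'}.
\end{aligned} \tag{5}
$$

To see this, note that the $E_{pp'}$ generate a polynomial representation of $gl(v)$. The operator $\Omega=\sum|p'\rangle\langle p|\otimes E_{pp'}$ is half the cross term in the quadratic Casimir operator of its product with $\mathbb C^v$. When a box is added to row $r\le v$ of a diagram $\mu$, the eigenvalue of $\Omega$ is $\mu_r+1-r$. This is the familiar Jucys–Murphy spectrum [13]. Hence $-(v-1)\le\Omega\le\sum_pE_{pp}$. Taking the expectation in the vector $\sum_p|p\rangle\otimes z_pg_p\psi$ gives (5).

## III. Ground-state energy of the $SU(N|1)$ model

We consider

$$
\mathcal H=\sum_{ij}t_{ij}\chi_i^{\sigma0}\chi_j^{0\sigma} \tag{6}
$$

on a periodic $d$-dimensional cubic lattice, with the same diagram on every site. The hopping $t_{ij}=t(i-j)$ is Hermitian, nonzero and of finite range, and $t(0)=0$. Its dispersion is $\varepsilon_{\bf k}$, and $W=\max|\varepsilon_{\bf k}|$.

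The infinite-volume limit is always taken first. Energies and densities are given per site, and $C$ denotes constants that depend only on $d$ and $t$. Let $e(\delta)$ be the lowest energy of a pure or mixed state with $\langle\chi^{00}\rangle=\delta$.

Let $-K(\nu)$ be the minimum of the Brillouin-zone average $\int\varepsilon_{\bf k}w_{\bf k}$ over $0\le w_{\bf k}\le1$ with $\int w_{\bf k}=\nu$. This is the energy of a spinless Fermi sea. The function $K$ is concave, vanishes at $0$ and $1$, has slope at most $W$ in modulus, and is maximal at a filling $\nu_*<1$. Put

$$
\hat K(\nu)=K(\min(\nu,\nu_*)),\qquad p(\eta)=\int(\eta-\varepsilon_{\bf k})_+ .
$$

Then

$$
-K(\nu)=\max_{|\eta|\le W}[\eta\nu-p(\eta)],\qquad
-\hat K(\nu)=\max_{-W\le\eta\le0}[\eta\nu-p(\eta)]. \tag{7}
$$

Define

$$
e_0(\delta)=-\max\Big[mK(1-x)+Ny\,\hat K\Big(\frac{\ell-y}{N}\Big)\Big], \tag{8}
$$

where the maximum is over $x+y=\delta$, $0\le x\le1$, $0\le y\le\ell$. We shall prove that **for every $N\ge2$, every hook with $\ell\le N-1$ and every $0\le\delta\le\ell+1$,**

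$$
|e(\delta)-e_0(\delta)|\le C\,\delta\,Q_0^{\alpha},\qquad
\alpha=\max\Big(\frac12,\frac d{d+2}\Big). \tag{9}
$$

The terms in (8) are typically of order $\delta Q_0$. They are the slave-fermion and slave-boson mean-field energies, as in Refs. [4,8], with $x$ and $y$ the densities of $f$ and $a$. The replacement of $K$ by $\hat K$ accounts for phase separation when the $c$ band is filled beyond $\nu_*$.

### A. Lower bound

Here the diagram is arbitrary. Take any state, with $x=\langle n_f\rangle$ and $y=\langle n_a\rangle$. Write $\mathcal H=\mathcal H_F+\mathcal H_B+\mathcal H_X$. The first term contains only $c,a$, the second only $b,f$, and the third is the mixed term.

We first split the hopping into positive kernels of finite range, by a form of IMS localization [14]. Let $\varphi$ be a normalized product of sine profiles supported in a cube of side $R$. Then $F(r)=\sum_j\varphi(j)\varphi(j+r)$ obeys

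$$
1-F(r)=\tfrac12\|\varphi(\cdot+r)-\varphi\|^2\le C|r|^2/R^2 .
$$

For $R$ above a constant, the hopping $t_R=t/F$ is well defined, and its dispersion differs from $\varepsilon_{\bf k}$ by at most $C/R^2$. Denote by $p_R$ the corresponding function $p$.

Let $(t_R-\eta)_\pm$ be the positive and negative parts of the operator $t_R-\eta$, and put $A^\pm(r)=F(r)\,(t_R-\eta)_\pm(r)$. Then

$$
A^+-A^-=t-\eta,\qquad A^-(0)=p_R(\eta),\qquad A^\pm(0)\le C .
$$

Each $A^\pm$ is a sum of matrices $z_i\bar z_j$ with $z$ supported in a cube of side $R$. Therefore (5), with $v=DR^d$, gives

$$
\sum_{ij,uu'}A^\pm_{ij}E_{iu,ju'}\,g^\dagger_{ju'}g_{iu}\ge-CDR^d\sum_{iu}g^\dagger_{iu}g_{iu}. \tag{10}
$$

*The term $\mathcal H_F$.* This term is $\sum t_{ij}E_{iu,ju'}a^\dagger_{ju'}a_{iu}$. We substitute $t=\eta+A^+-A^-$ with $\eta\le0$.

The $A^+$ part is bounded by (10). In the $A^-$ part we use $-E_{pp'}=c_{p'\sigma}c^\dagger_{p\sigma}-N\delta_{pp'}$. This part then becomes a sum of squares minus $Np_R(\eta)\sum_in_{ai}$. The operator multiplying $\eta$ on a site is at most $n_cn_a=(\ell-n_a)n_a$, by (5).

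We now optimize $\eta$ by (7) and replace $t_R$ by $t$. The replacement changes $\hat K(\nu)$ by at most $C\nu/R^2$. We obtain

$$
\langle\mathcal H_F\rangle\ge-Ny\hat K\Big(\frac{\ell-y}N\Big)+|\eta|\,\langle(n_a-y)^2\rangle-Cy\Big(\frac{\ell}{R^2}+DR^d\Big). \tag{11}
$$

*The term $\mathcal H_B$.* This term is $\sum t_{ij}E_{iu,ju'}f_{iu}f^\dagger_{ju'}$. We make the same substitution, with $\eta$ of either sign.

Now the $A^+$ part is a sum of squares. In the $A^-$ part we anticommute the $f$ operators and use (10) and $n_b\le m$. This gives

$$
\langle\mathcal H_B\rangle\ge\eta\langle O\rangle-mp_R(\eta)-CDR^dx,\qquad
O=\sum_{uu'}E_{uu'}f_uf^\dagger_{u'}\ge0 .
$$

For a hook, $O=m(1-n_f)$. In general, (5) gives $m(1-n_f)\le O\le m+Dn_f$. Thus $\langle O\rangle$ differs by at most $Dx$ from $m(1-x')$, for some $0\le x'\le\min(1,x)$, and $x'=x$ for a hook.

Since both dispersions have zero mean, replacing $t_R$ by $t$ changes $K(1-x')$ by at most $Cx'/R^2$. Hence

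$$
\langle\mathcal H_B\rangle\ge-mK(1-x')-Cx\Big(\frac m{R^2}+DR^d\Big). \tag{12}
$$

*The term $\mathcal H_X$.* This term is a sum of operators $f^\dagger_{ju'}\Xi\,a_{iu}$ and their adjoints, with $\Xi=c^\dagger_{iu\sigma}b_{ju'\sigma}$. We have $\{\Xi,\Xi^\dagger\}=n_{c,iu}+n_{b,ju'}\le\ell_u+m_{u'}$. The Schwarz inequality and $\sum_{uu'}(\ell_u+m_{u'})=DQ_0$ then give

$$
|\langle\mathcal H_X\rangle|\le C\sqrt{DQ_0\,xy}. \tag{13}
$$

This is the term that the Grassmann bond fields of Ref. [8] decouple. For a hook, its entire contribution is of order $\delta\sqrt{Q_0}$ at most.

Finally we take $R$ of order $(Q_0/D)^{1/(d+2)}$ and add (11)–(13):

$$
\langle\mathcal H\rangle\ge-mK(1-x')-Ny\hat K\Big(\frac{\ell-y}N\Big)-C\delta\,Q_0^\alpha D^{1-\alpha}. \tag{14}
$$

For $D=1$ this is the lower half of (9).

### B. Upper bound

Let $u_M(y)$ be the ground-state energy of $\mathcal H_F$ alone, with $M\ge\ell$ flavors, $n_c+n_a=\ell$ and $\langle n_a\rangle=y$. It is convex in $y$. In the Appendix we prove

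$$
u_M(y)\le-My\hat K\Big(\frac{\ell-y}M\Big)+Cy\sqrt\ell, \tag{15}
$$

$$
u_{N-1}(y)\le u_N(y)+Cy\qquad(\ell\le2N/3). \tag{16}
$$

We also use the following estimate. For a state with $n_c\le\ell$, for $i\ne j$, and for any function $\Delta$ of the site occupation numbers, the Schwarz inequality gives

$$
|\langle a_j^\dagger c^\dagger_{i\sigma}\,\Delta\,c_{j\sigma}a_i\rangle|\le\ell\,\sup|\Delta|\,\sqrt{\langle n_{ai}\rangle\langle n_{aj}\rangle}. \tag{17}
$$

In the subspace (4), take the product of a minimizer for $u_{N-1}(y)$ and a Fermi sea of $\tilde f$ holes with density $x$.

The first flavor contributes $-mK(1-x)+O(y)$, because $0\le\sqrt{(m+n_{ai})(m+n_{aj})}-m\le(n_{ai}+n_{aj})/2$. For the other flavors, the last factor in (4) differs from unity by at most $1/m$, so (17) applies. Thus

$$
e(\delta)\le u_{N-1}(y)-mK(1-x)+Cy(1+\ell/m), \tag{18}
$$

and the last term is absent for $x=0$.

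Replacing $M=N-1$ by $N$ in (15) costs at most $Cy$. Hence (18) proves the upper half of (9) when $m\ge\sqrt{Q_0}$. Two cases remain when $m<\sqrt{Q_0}$.

(i) If $\delta\le\ell$, we take $x=0$. By the bound on the slope of $K$, this loses at most $W\delta(m+1)$ in (8).

(ii) If $\delta>\ell$, then $\ell-y\le1$, so the second term of (8) is $O(\delta)$. It suffices to use a $(c,a)$ state diagonal in $n_a$, in which flavors $2,\dots,N$ contribute nothing.

This completes the proof of (9).

## IV. Mean-field phases

From now on the hopping is between nearest neighbors. Then $K$ is strictly concave and continuously differentiable, with $K(\nu)=K(1-\nu)$, $K'(0)=W$ and $\nu_*=1/2$. We let $N\to\infty$ with $Q_0/N\to q>0$.

### A. Fixed representation

Let $m/N\to s>0$ and $\ell/N\to n\le1/2$, so that $q=s+n$. The hole concentration $\delta>0$ may be fixed, or may tend to infinity with $\delta/N\to0$. We assume $\ell\ge2\delta$, which is automatic for $n>0$.

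Define $\delta_*$ by

$$
sK'(\delta_*)=K(n) \tag{19}
$$

if $sW>K(n)$, and put $\delta_*=0$ otherwise. Let $x=\min(\delta,\delta_*)$. Translation-invariant ground states, taken in the copy (2), have the following properties.

(i) $\langle n_f\rangle\to x$. The slave boson therefore appears continuously at $\delta=\delta_*$.

(ii) Let $\Gamma_\nu(r)$ be the one-body density matrix of the Fermi sea with filling $\nu$. For every $r\ne0$,

$$
\frac1N\langle\chi_0^{\sigma0}\chi_r^{0\sigma}\rangle=s\,\Gamma_{1-x}(r)+(\delta-x)\,\Gamma_n(r)+o(\delta). \tag{20}
$$

For fixed $\delta>\delta_*>0$ and $n>0$, the limiting momentum distribution has two Fermi surfaces. Their weights $s$ and $\delta-x$ are the gauge-invariant counterparts of the two condensate densities.

(iii) If $x>0$, the state is ferromagnetic. With $J^{\sigma\sigma'}=\sum_{i\in B}\chi_i^{\sigma\sigma'}$ for a block $B$, the relative magnetization $\mathcal M$ satisfies

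$$
\mathcal M^2\equiv\lim_{|B|\to\infty}\lim_{N\to\infty}\frac{\langle J^{\sigma\sigma'}J^{\sigma'\sigma}\rangle}{Q_0^2|B|^2}=\Big(\frac sq\Big)^2 . \tag{21}
$$

The inner limit may be read as either an upper or a lower limit. Saturation corresponds to $\mathcal M=1$.

(iv) If $0<n<1/2$ and $N^\alpha\ll\delta\ll N$, then $\langle(\chi^{00}-\delta)^2\rangle=o(\delta^2)$. In this range the hole density is uniform, so phase separation is excluded.

*Derivation of (i).* By (11) and (15), $u_N(y)=-Ny[K(n)+o(1)]$ uniformly for $0<y\le2\delta$. By convexity, all slopes of $u_N$ on $[0,\delta]$ are then $-N[K(n)+o(1)]$. Hence (16) and (18) give

$$
e(\delta)\le u_N(\delta)-N[sK(x)-xK(n)]+o(N).
$$

Let $x_N=\langle n_f\rangle$ in the ground state. From $\langle\mathcal H_F\rangle\ge u_N(\delta-x_N)$ and (13) we have

$$
e(\delta)\ge u_N(\delta)+Nx_NK(n)+\langle\mathcal H_B\rangle-o(N).
$$

By (12), $\langle\mathcal H_B\rangle\ge-NsK(x_N)-o(N)$. The function $sK(z)-zK(n)$ has its only maximum on $[0,\min(1,\delta)]$ at $z=x$. It follows that $x_N\to x$ and $\langle\mathcal H_B\rangle/m\to-K(x)$.

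*Derivation of (ii).* We use Griffiths' argument [15]. Let $t_1$ be any finite-range Hermitian hopping with $t_1(0)=0$. Apply (14) with hopping $t+\zeta t_1$ to the ground state for $t$, and subtract (9):

$$
\zeta\langle\mathcal H[t_1]\rangle\ge e_0[t+\zeta t_1]-e_0[t]-o(N\delta).
$$

The limit of $e_0/(N\delta)$ is the minimum, over a weakly compact set of weighted occupation functions, of a functional linear in the hopping. At $\zeta=0$ the minimizer is unique: it is the weighted sum of Fermi seas in (20), divided by $\delta$. The minimum is therefore differentiable at $\zeta=0$. Letting $\zeta\to\pm0$ gives (20).

*Derivation of (iii).* Put $G_{ij}=b^\dagger_{i\sigma}b_{j\sigma}/m$. Any fixed polynomial in $G$, $f$ and $f^\dagger$ is bounded on the space (2) uniformly in $N$. The commutators of the $G_{ij}$ are $O(1/m)$.

Along a subsequence, the expectations thus converge to those of a state in which the $G_{ij}$ commute with each other and with the fermions. In this state $G$ is a random positive semidefinite matrix with $G_{ii}=1$. Let $\gamma_{ij}$ be the expectation of $f_if_j^\dagger$ conditional on $G$, so that $0\le\gamma\le1$ as a matrix. Put

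$$
g(r)=\mathbb E[G_{0r}\gamma_{0r}].
$$

By the Schur product theorem, the Fourier transform of $g$ lies between $0$ and $1$. Its mean is $1-x$, and by the derivation of (i) its energy is $-K(1-x)$. It is therefore the indicator function of the Fermi sea. Consequently

$$
1-x=\sum_r|g(r)|^2\le\sum_r\mathbb E|G_{0r}|^2\;\mathbb E|\gamma_{0r}|^2\le\sum_r\mathbb E|\gamma_{0r}|^2\le\mathbb E\gamma_{00}=1-x .
$$

Equality forces $|G_{0r}|=1$ almost surely whenever $g(r)\ne0$. This includes all nearest neighbors, by cubic symmetry and $K(1-x)>0$. Since $G$ is a Gram matrix of unit vectors, $|G_{ij}|=1$ for all pairs.

Now split $J=J_b+J_c$. For $i\ne j$, the $b$ part of $\chi_i^{\sigma\sigma'}\chi_j^{\sigma'\sigma}$ is $m^2G_{ij}G_{ji}-n_{bi}$. For $i=j$ it is $n_b(n_b+N-1)$. Hence

$$
\langle J_b^{\sigma\sigma'}J_b^{\sigma'\sigma}\rangle/N^2\to s^2|B|^2+s|B| .
$$

The $c$ part is $n_{ci}-E_{ij}E_{ji}\le\ell$ for $i\ne j$, and is at most $N\ell$ for $i=j$. Its contribution in the same limit is at most $n|B|$. The triangle inequality gives (21).

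*Derivation of (iv).* Keep the variance term of (11) in (14) and compare with (9). This gives $|\eta|\langle(n_a-y)^2\rangle\le C\delta Q_0^\alpha$. Here $\eta$ tends to the Fermi energy at filling $n$, which is negative. Since $0\le n_f\le1$, (iv) follows.

As an example, consider the family $(Q_0,Y)=(N/2,0)$, proposed in Ref. [7] as the continuation of the physical model. It has $s=n=1/4$. Since $K(n)<Wn$, the mixed phase exists in every dimension and has $\mathcal M=1/2$. Its boundary is given by $K'(\delta_*)=4K(1/4)$. For the chain this means $\cos\pi\delta_*=2\sqrt2/\pi$, or $\delta_*\simeq0.14$.

### B. Choice of the representation

We now let the energy select the diagram, as in Ref. [11], keeping the diagram the same on all sites. For fixed $\delta$,

$$
\frac1N\min_{\text{all diagrams}}e(\delta)\to-\max\Phi,\qquad
\Phi(n,x)=(q-n)K(x)+(\delta-x)K(n), \tag{22}
$$

where $0\le n\le\min(q,\tfrac12)$ and $0\le x\le\min(\delta,\tfrac12)$. **Hooks attain this limit.**

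Indeed, the error in (14) is $o(N)$ for every diagram, because $D\le\sqrt{Q_0}$. We use $y\le\delta-x'$ and the monotonicity of $\hat K$, and replace $\ell/N$ and $x'$ by $1/2$ if they exceed it. This proves the lower bound. The upper bound follows from (9) for hooks with $\ell\ge\delta$ and $\ell/N\to n$.

The pure slave-fermion choice $n=0$ gives the value $q\hat K(\delta)$. The pure slave-boson choice $x=0$ gives $\delta\hat K(q)$. There are concentrations $0<\delta_c\le q\le\delta_c'\le\infty$ that separate three regions.

(i) For $\delta\le\delta_c$, the choice $n=0$ is optimal. This is the saturated ferromagnet.

(ii) For $\delta_c<\delta<\delta_c'$, the maximum exceeds both pure values. Every maximizer then has $0<n<q$ and $0<x<\delta$. This is the mixed phase, with $\mathcal M=1-n/q$ strictly between $0$ and $1$.

(iii) For $\delta\ge\delta_c'$, the choice $x=0$ is optimal. For $q\le1/2$ this is the nonmagnetic slave-boson state. For $q>1/2$ a residual row remains, whose ordering is not decided at this order in $N$.

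To verify this structure, note first that $\hat K(z)/z$ strictly decreases. The two pure values therefore cross at $\delta=q$.

For fixed $(n,x)$, the difference $\Phi-q\hat K(\delta)$ is convex in $\delta$ and nonpositive at $\delta=x$. Once positive, it stays positive. Concavity of $K$ shows that it is nonpositive whenever $qK'(\delta)\ge\hat K(q)$, so $\delta_c>0$.

Next suppose that $x=0$ is optimal at some $\delta_0$, which requires $\delta_0\ge q$, and let $\delta>\delta_0$. For $x\le\delta_0$, the difference $\Phi-\delta\hat K(q)$ does not increase with $\delta$. For $x>\delta_0$, we have $\Phi\le qK(x)+(\delta-x)\hat K(q)\le\delta\hat K(q)$. Hence $x=0$ remains optimal.

The second transition is controlled by

$$
q_*=\frac12+\frac{K(1/2)}{W}.
$$

This equals $\frac12+\frac1\pi$ for the chain and $\frac12+\frac2{\pi^2}$ for the square lattice. For $q>q_*$ we have $\partial_x\Phi(\frac12,0)>0$. Then $\delta_c'=\infty$, and the mixed phase is optimal at every fixed $\delta>\delta_c$.

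For $q<q_*$, put $n_0=\min(q,\frac12)$. Then

$$
\Phi-\delta K(n_0)\le x[(q-n)W-K(n)]-\delta[K(n_0)-K(n)].
$$

The first bracket is negative near $n=n_0$, and elsewhere the second term dominates at large $\delta$. Hence $\delta_c'<\infty$.

In $d=1,2$, all three regions occur for $q$ slightly below $q_*$. To see this, set $q=\delta=q_*$, where both pure values equal $q_*K(\frac12)$. We have

$$
\Phi(\tfrac12-z,x)-q_*K(\tfrac12)\ge zK(x)-\frac{K(\frac12)}W[Wx-K(x)]-q_*[K(\tfrac12)-K(\tfrac12-z)].
$$

In $d=1$ the two brackets are $O(x^3)$ and $O(z^2)$. In $d=2$ they are $O(x^2)$ and $o(z^2)$, the latter owing to the van Hove singularity. In both cases the right-hand side is positive for small $x$ and a suitable ratio $z/x$. By continuity, $\delta_c<q<\delta_c'<\infty$ for $q$ just below $q_*$.

## V. Conclusion

We have shown that the supersymmetric mean-field energy (8) is the asymptotically exact ground-state energy of the lattice $SU(N|1)$ model, with the error (9). At large $N$ the Grassmann bond fields are subleading. The mixed phase is a true ground state, with boundary (19), two Fermi surfaces (20) and non-saturated magnetization (21). It is spatially uniform for $n<1/2$ and $N^\alpha\ll\delta\ll N$. No other Young diagram improves on the hooks at leading order, and the competition among hooks reduces to the two-variable problem (22).

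Three questions are left open. The magnetic order (21) is established with $N\to\infty$ taken before the block size, and not at fixed $N$. At fixed $\delta$, the leading order does not decide whether the $a$ holes are spread uniformly. Finally, the bounds do not determine the critical concentrations of the model with $N=2$, $Q_0=1$.

## Appendix. Imposing the local constraint on a slave-boson state

Here we prove (15) and (16). Take any state of the $(c,a)$ system with $M\ge\ell$ flavors and $n_a\le\ell$. On each site, measure $n_c+n_a$, and then remove or add fermions one at a time until this sum equals $\ell$. The steps are fermionic analogues of the partial-trace and cloning maps [16].

With a fresh auxiliary fermion $\xi_\sigma$ in its vacuum for each step, the steps are the even isometries

$$
V_-=\xi^\dagger_\sigma c_\sigma\,n_c^{-1/2},\qquad
V_+=c^\dagger_\sigma\xi^\dagger_\sigma\,(M-n_c)^{-1/2}.
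$$

The anticommutation relations give

$$
V_-^\dagger c^\dagger_\sigma V_-=c^\dagger_\sigma\sqrt{\frac{n_c}{n_c+1}},\qquad
V_+^\dagger c^\dagger_\sigma V_+=c^\dagger_\sigma\sqrt{\frac{M-n_c-1}{M-n_c}}.
$$

The operator $c^\dagger_\sigma a$ conserves $n_c+n_a$, and the factors from successive steps telescope. The procedure thus leaves $n_a$ unchanged. In expectation values it replaces $c^\dagger_\sigma a$ by $c^\dagger_\sigma a\,r(n_c,n_a)$, where

$$
r^2(j,h)=\begin{cases}\dfrac{\ell-h+1}{j+1},& j+h\ge\ell,\\[2mm]\dfrac{M-\ell+h}{M-j},& j+h<\ell.\end{cases} \tag{A1}
$$

*Proof of (16).* Take a minimizer for $u_N(y)$ that is symmetric under permutations of the flavors. Discard one flavor and apply the procedure with $M=N-1$. By (17), the discarded flavor carried energy $u_N/N=O(y)$. At most one fermion is added per site, so $1-r\le C/N$. By (17), the further change in energy is $O(y)$. This proves (16).

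*Proof of (15).* Put $\bar n=\ell-y$ and $\nu=\bar n/M$, and suppose first that $\nu\le\nu_*$. If $\bar n<1$, the claim follows from $u_M\le0$. We therefore assume $\bar n\ge1$.

Put each flavor independently in the Fermi sea with filling $\nu$. On each site put the boson in the state $\sum_h\phi_h|h\rangle$, where $\phi_h^2$ is the binomial distribution with $\ell$ trials and mean $y$. Its variance is at most $\bar n$, and

$$
h\phi_h^2=\phi_{h-1}^2\,(\ell-h+1)\,y/\bar n .
$$

Apply the procedure and average over the bosons. The site operator becomes $c^\dagger_\sigma\rho(n_c)$, with

$$
\rho(j)=\sqrt y\,\sum_{h<\ell}\phi_h^2\sqrt{\frac{\ell-h}{\bar n}}\;r(j,h+1),\qquad0\le\rho\le\sqrt y .
$$

From (A1),

$$
1-r(j,h)\le C\,\frac{|j-\bar n|+|h-y|}{\bar n}.
$$

This is trivial when $|j-\bar n|$ exceeds a small fixed fraction of $\bar n$. Otherwise both denominators in (A1) are at least $\bar n/C$, because $\nu\le\nu_*<1$. Using the variance of $h$, we obtain

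$$
0\le\sqrt y-\rho(j)\le C\sqrt y\;\frac{|j-\bar n|+\sqrt{\bar n}}{\bar n}. \tag{A2}
$$

If $\rho$ is replaced by $\sqrt y$, the energy is exactly $-MyK(\nu)$. The remainder involves $\Delta=y-\rho(n_{ci})\rho(n_{cj})\ge0$. For each fixed flavor $\sigma$,

$$
|\langle c^\dagger_{i\sigma}\Delta c_{j\sigma}\rangle|\le
\langle c^\dagger_{i\sigma}\Delta c_{i\sigma}\rangle^{1/2}\langle c^\dagger_{j\sigma}\Delta c_{j\sigma}\rangle^{1/2}\le C\nu y/\sqrt{\bar n}.
$$

The last step uses (A2). It also uses the fact that the occupation of a site by the other $M-1$ flavors is binomial and independent of flavor $\sigma$. Summing over flavors gives an error of at most $Cy\sqrt{\bar n}$, which proves (15) for $\nu\le\nu_*$.

For $\nu>\nu_*$, put $y_*=\ell-\nu_*M>y$. Mix the state just constructed at density $y_*$, taken with weight $y/y_*$, with a state containing no holes. The mixture has density $y$ and energy at most $-MyK(\nu_*)+Cy\sqrt\ell$, as required.
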